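\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bp}{\boldsymbol{\psi}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Continuous binary Darboux transformation]{The exact range of the continuous binary Darboux transformation for the Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{34L25, 37K15, 47B35}
\keywords{KdV equation, Darboux transformation, norming measure, Blaschke product.}

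\begin{abstract}
Rybkin's continuous binary Darboux transformation changes the norming measure $\rho$ of a step-type KdV solution into $\rho+\sigma$ and keeps the reflection coefficient, provided that $\sigma$ has bounded support and $\int|\dd\sigma(s)|/s<\infty$. We find all signed measures for which this change is possible among potentials integrable at $+\infty$, and give a formula for the new solution. The condition at the origin is that some Blaschke product be square integrable with respect to $|\sigma|$. It admits every finite measure and many infinite ones. We also determine exactly when the new solution is again step-type, and settle Rybkin's question about Carleson measures. The theorem fails for a background decaying like $x^{-2}$.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{binary Darboux transformation}, or \emph{double commutation method}, inserts or deletes eigenvalues of a Schr\"odinger operator and leaves the other spectral data alone. It originates with Gelfand and Levitan \cite{GL} and was developed by Deift \cite{Deift} and Gesztesy--Teschl \cite{GT}. For the \emph{Korteweg--de Vries equation} (KdV)
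\begin{equation}\label{KdV}
\partial_tq-6qq'+q'''=0
\end{equation}
it places finitely many solitons on a given background.

Rybkin \cite[Theorem 4.1]{R23} replaced the finite set of eigenvalues by a measure. His backgrounds are \emph{step-type}: they are short-range at $+\infty$ and their spectrum is bounded below. Their scattering data consist of a reflection coefficient $R$ and a norming measure $\rho$. Given a finite signed measure $\sigma$ such that
\begin{equation}\label{old}
\rho+\sigma\geq0,\qquad\int|\dd\sigma(s)|/s<\infty,\qquad\operatorname{Supp}\sigma\text{ is bounded},
\end{equation}
he constructs a step-type solution with the data $\{R,\dd\rho+\dd\sigma\}$. The same hypotheses appear in the later paper \cite{R25}. In Comment 4 to his theorem he suggests that the second condition can be weakened to the Carleson condition, though not dropped.

More is known on the zero background. Gesztesy--Karwowski--Zhao \cite{GKZ} treated discrete measures subject to \eqref{old}, and Marchenko \cite{M91} studied general limits of multisoliton solutions. Hryniv--Melnyk--Mykytyuk \cite{HMM} showed that reflectionless potentials in $L^1(\RR)$ correspond to eigenvalues $-\kappa_n^2$ with $\sum\kappa_n<\infty$ and arbitrary norming constants. Hankel operators generated by non-Carleson measures are studied by Pushnitski--Treil \cite{PT}. Kong--Kotani--Zhang \cite{KKZ} construct KdV flows for smooth data with spectrum unbounded below, under a moment condition of the same kind as \eqref{c3} below. As far as we know, the transformation on a general step-type background has not been taken beyond \eqref{old}.

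We give a necessary and sufficient condition on $\sigma$, valid on every step-type background. Outside \eqref{old} the integral operator of \cite{R23} may be unbounded, and the right-hand side of its Fredholm equation need not be square integrable. We therefore replace the equation by a minimization problem. Variational principles for equations of Gelfand--Levitan type go back at least to Kanal--Moses \cite{KM}; what we use is that the minimum is monotone in $\sigma$. Blaschke products bound it from above, a Riccati inequality bounds it from below, and a trace formula bounds its total variation.

Sections \ref{notation} and \ref{review} fix notation and collect the known facts we need. Section \ref{main} states and discusses the results. Section \ref{compact} treats measures supported away from $0$ and $\infty$, and Section \ref{apriori} proves estimates that survive the removal of this restriction. Section \ref{necessity} derives the necessary conditions. The proofs are assembled in Section \ref{proofs}, and Section \ref{examples} contains examples. The Appendix proves a limit point criterion.

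\section{Notation}\label{notation}

A prime is the derivative in $x$, and $W\{f,g\}=fg'-f'g$. Spaces $L^2$ are real, and $\|\cdot\|$ is the norm with respect to Lebesgue measure. As in \cite{R23}, $L^1_1=L^1((1+|x|)\dd x)$, and $f\in L^1(+\infty)$ means that $f\in L^1(a,\infty)$ for every finite $a$; likewise for $L^1_1(+\infty)$. We put
\[
\LL_q=-\partial_x^2+q,\qquad Q(x)=\int_x^\infty|q|.
\]

A \emph{signed measure} is a difference $\sigma=\sigma_+-\sigma_-$ of mutually singular nonnegative measures on $(0,\infty)$ which are finite on compact subsets of $(0,\infty)$. It is \emph{compact} if it is carried by such a subset, and \emph{Carleson} if $|\sigma|((0,r))=O(r)$ as $r\to0$. We write $\dd\sigma_t(s)=\ee^{8s^3t}\dd\sigma(s)$.

$H^2$ is the space of Laplace transforms of functions from $L^2(0,\infty)$, with the inherited norm. By a \emph{Blaschke product} we always mean
\[
\Theta(s)=\prod_n\frac{s-\kappa_n}{s+\kappa_n},\qquad\kappa_n>0,\qquad m(\Theta):=\sum_n\kappa_n<\infty.
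\]
Repeated factors, finite products and $\Theta=1$ are allowed. If $\Theta_n$ are the partial products, then $1-\Theta=\sum2\kappa_n\Theta_{n-1}/(s+\kappa_n)$, and the terms are orthogonal in $H^2$. Hence, for $\re s>0$,
\begin{equation}\label{bl}
|\Theta(s)|\leq1,\qquad|1-\Theta(s)|\leq2m(\Theta)/|s|,\qquad\|1-\Theta\|_{H^2}^2=2m(\Theta).
\end{equation}

\section{Brief review of one-sided scattering}\label{review}

\subsection{Scattering data}

\begin{definition}
A real potential $q$ is \emph{summable} if $q\in L^1(+\infty)$ and $q$ is limit point at $-\infty$. It is \emph{step-type} if $q\in L^1_1(+\infty)$ and $\LL_q$ is bounded below.
\end{definition}

If $\LL_q$ is bounded below on the compactly supported functions of its domain, then it is essentially self-adjoint on them \cite{CG}. Thus step-type potentials are summable.

A summable potential has a right Jost solution $\psi(x,k)$ for $\im k\geq0$, $k\neq0$, and
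\begin{equation}\label{jost}
|\ee^{-\ii kx}\psi(x,k)-1|\leq\ee^{Q(x)/|k|}-1.
\end{equation}
Both $\psi$ and $\psi'$ depend continuously on $q\in L^1(x,\infty)$, locally uniformly in $k$. Let $\varphi$ be the Weyl solution at $-\infty$ with $W\{\varphi,\psi\}=2\ii k$. The \emph{reflection coefficient} is defined by $\varphi=\overline\psi+R\psi$ for a.e.\ real $k$. It satisfies $R(-k)=\overline{R(k)}$ and $|R|\leq1$. In terms of the Weyl functions $m_\pm$ at the point $x$, the diagonal Green's function is
\[
G(x;k^2)=-\frac{\varphi\psi}{2\ii k}=-\frac1{m_++m_-}.
\]
Let $\mu_x$ be the measure in its Herglotz representation, and let $E$ be the spectral resolution of $\LL_q$. Put
\[
\widehat f(k)=\int f(z)\psi(z,k)\,\dd z,\qquad(\TT f)(s)=\widehat f(\ii s).
\]
For functions with $u(-\overline k)=\overline{u(k)}$ and Borel sets $\Delta\subset\RR$, define
\[
\|u\|_{\rho,\Delta}^2=\frac1{2\pi}\int_{k\in\RR,\ k^2\in\Delta}\big(|u|^2+Ru^2\big)\dd k+\int_{-s^2\in\Delta}u(\ii s)^2\dd\rho(s).
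\]
We omit $\Delta$ when $\Delta=\RR$.

The function $m_+=\psi'/\psi$ has a continuous positive imaginary part on the positive half-line, and is real and meromorphic on the negative one. So the Weyl--Titchmarsh expansion \cite[Chapter 9]{Teschl} takes the following form. There is a measure $\rho\geq0$ on $(0,\infty)$, the \emph{norming measure}, such that
\begin{equation}\label{exp}
\|E(\Delta)f\|^2=\|\widehat f\|^2_{\rho,\Delta},\qquad\mu_x(\Delta)=\|\psi(x,\cdot)\|^2_{\rho,\Delta}\qquad(0\notin\Delta)
\end{equation}
for compactly supported $f\in L^2$. Moreover, $\TT$ extends to a partial isometry of $L^2(\RR)$ onto $L^2(\dd\rho)$ with initial space $\operatorname{Ran}E((-\infty,0))$. The second identity in \eqref{exp}, taken for all $x$, determines $R$ and $\rho$. We call $\{R,\dd\rho\}$ the \emph{scattering data}. For step-type potentials they are the data of \cite{GR,R23}.

\subsection{The transformation operator}

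Let $q$ be step-type. Then $\psi$ is continuous up to $k=0$, zero is not an eigenvalue, and $\rho$ is a finite measure on some interval $(0,\beta]$. We write $\bp(x)$ for the function $s\mapsto\psi(x,\ii s)$. Since $\TT^*$ is an isometry,
\begin{equation}\label{iso}
\|\check v\|^2=\int v^2\dd\rho,\qquad\text{where }\check v(z):=\int v\,\bp(z)\,\dd\rho.
\end{equation}

The following facts are from \cite[Chapter 3]{M}. On $(a,\infty)$ they involve only $q\chi_{(a,\infty)}$, and the constants depend only on $a$ and a bound for its $L^1_1$ norm. We have
\[
\psi(x,k)=\ee^{\ii kx}+\int_x^\infty A(x,z)\ee^{\ii kz}\dd z,\qquad A(x,x)=\frac12\int_x^\infty q,
\]
\[
|A(x,z)|\leq CQ\Big(\frac{x+z}2\Big),\qquad\int_x^\infty|(\partial_x+\partial_z)A(x,z)|\,\dd z\leq CQ(x).
\]
If $\mathbb A$ is the Volterra operator with kernel $A$, then $I+\mathbb A$ is bounded and boundedly invertible in $L^2(x,\infty)$ and in $L^\infty(x,\infty)$. We need three consequences.

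First, $|\psi(x,\ii s)|+|\psi'(x,\ii s)|/(1+|s|)\leq C\ee^{-x\re s}$ for $\re s\geq0$, and there is $x_0$ such that
\begin{equation}\label{x0}
1/2\leq\ee^{sx}\psi(x,\ii s)\leq2\qquad(x\geq x_0,\ s\geq0).
\end{equation}
Second, $\TT f$ is the Laplace transform of $(I+\mathbb A^*)f$. Hence
\begin{equation}\label{PW}
\TT L^2(x,\infty)=\ee^{-sx}H^2,\qquad\|f\|\leq C\|\ee^{sx}\TT f\|_{H^2},
\end{equation}
and the Parseval identity $\|f\|=\|\widehat f\|_\rho$ holds for all $f\in L^2(x,\infty)$. Third, composing the kernel $(\partial_x+\partial_z)A$ with $(I+\mathbb A)^{-1}$ gives a kernel $N$, independent of $s$, such that
\begin{equation}\label{N}
\bp'(x)+s\bp(x)=\int_x^\infty N(x,z)\bp(z)\,\dd z,\qquad\int_x^\infty|N(x,z)|\,\dd z\leq CQ(x).
\end{equation}
Note that $Q\in L^1(+\infty)$.

Let $\mathcal F$ be the class of real, locally absolutely continuous $F$ with $F(+\infty)=0$ and $F'\in L^1_1(+\infty)$. Let $\mathbb F$ be the operator in $L^2(x,\infty)$ with kernel $F(z+z')$. By \cite[Chapter 3]{M} there is $F\in\mathcal F$ such that
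\begin{equation}\label{Mar}
(I+\mathbb F)A(x,\cdot)=-F(x+\cdot),\qquad I+\mathbb F=(I+\mathbb A)^{-1}(I+\mathbb A^*)^{-1}.
\end{equation}
Conversely, for any $F\in\mathcal F$ one has $\|\mathbb F\|<1$ for large $x$, and the solution of the first equation satisfies $\int^\infty x|\frac{\dd}{\dd x}A(x,x)|\dd x<\infty$. Comparing \eqref{Mar} with the Parseval identity gives, in the sense of distributions,
\begin{equation}\label{F}
F(x)=\frac1{2\pi}\int R(k)\ee^{\ii kx}\dd k+F_\rho(x),\qquad F_\rho(x):=\int\ee^{-sx}\dd\rho(s).
\end{equation}
In particular, a step-type potential is determined by its data among step-type potentials.

\subsection{Time evolution}

\begin{definition}\label{sol}
Let $0<T\leq\infty$. A family $q(\cdot,t)$, $0\leq t<T$, of summable (step-type) potentials is a \emph{summable (step-type) solution with data} $\{R,\dd\rho\}$ if $q(\cdot,t)$ has the scattering data $\{R(k)\ee^{8\ii k^3t},\dd\rho_t\}$.

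A step-type solution is \emph{regular} on an interval $J\subset[0,T)$ if, for $t\in J$, it solves \eqref{KdV} classically, depends continuously on $t$ in every $L^1_1(a,\infty)$, and $q,q',q''\to0$ as $x\to+\infty$ locally uniformly in $t$.
\end{definition}

Definition 3.4 of \cite{R23} also asks that $q$ be a weak* limit of short-range solutions. We neither use nor claim that property. For regular backgrounds we verify \eqref{KdV} itself.

\section{Main theorem}\label{main}

\begin{theorem}[All admissible measures]\label{Main}
Let $q$ be a step-type solution on $[0,T)$ with data $\{R,\dd\rho\}$ and right Jost solution $\psi(x,t;k)$, and let $\sigma$ be a signed measure. A summable solution on $[0,T)$ with data $\{R,\dd\rho+\dd\sigma\}$ exists if and only if
\begin{gather}
\rho+\sigma\geq0,\label{c1}\\
\int_0^1\Theta(s)^2|\dd\sigma(s)|<\infty\quad\text{for some Blaschke product }\Theta,\label{c2}\\
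\int_1^\infty\ee^{8s^3t}|\dd\sigma(s)|<\infty\quad\text{for all }t<T.\label{c3}
\end{gather}
In that case one such solution is $q_\sigma=q+2\partial_xw_\sigma$, where
\begin{equation}\label{w}
w_\sigma(x,t)=\inf_{f\in L^2(x,\infty)}\bigg\{\|f\|^2+\int\Big(\psi(x,t;\ii s)-\int_x^\infty f(z)\psi(z,t;\ii s)\dd z\Big)^2\dd\sigma_t(s)\bigg\}.
\end{equation}
It has the following properties.
\begin{enumerate}
\item Zero is not an eigenvalue of $\LL_{q_\sigma}$, and $q_\sigma(\cdot,t)\in C^n$ if and only if $q(\cdot,t)\in C^n$.
\item If $q$ is regular on $J$, then $q_\sigma$ is a classical solution of \eqref{KdV} on $\RR\times J$.
\item Suppose that $\sigma$ is finite and $\int\dd\sigma_-/s<\infty$. Let $\psi_\sigma$ be the Jost solution of $q_\sigma$, and let $K(k/\ii,s)=\int_x^\infty\psi(z,t;k)\psi(z,t;\ii s)\dd z$. Then $y(s)=\psi_\sigma(x,t;\ii s)$ belongs to $L^2(|\dd\sigma_t|)$, and
\begin{gather}
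y(\alpha)+\int K(\alpha,s)y(s)\dd\sigma_t(s)=\psi(x,t;\ii\alpha),\label{Fred}\\
\psi_\sigma(x,t;k)=\psi(x,t;k)-\int K(k/\ii,s)y(s)\dd\sigma_t(s)\qquad(k\neq0),\label{DTpsi}\\
q_\sigma=q+2\Big(\int y(s)\psi(x,t;\ii s)\dd\sigma_t\Big)^2+4\int y(s)\psi'(x,t;\ii s)\dd\sigma_t.\label{DTq}
\end{gather}
If $\sigma$ is also Carleson, then $y$ is the only solution of \eqref{Fred} in $L^2(|\dd\sigma_t|)$.
\end{enumerate}
\end{theorem}

Condition \eqref{c1} says that $\sigma_-\leq\rho$. So the integral over $\sigma_-$ in \eqref{w} is finite, and the expression in braces is well defined, possibly as $+\infty$.

\begin{theorem}[Decay at $+\infty$]\label{Decay}
Assume \eqref{c1}--\eqref{c3} and fix $t\in[0,T)$.
\begin{enumerate}
\item The potential $q_\sigma(\cdot,t)$ is step-type if and only if $\sigma$ is finite, has bounded support, and
\begin{equation}\label{c4}
\int_0^\infty x\,\Big|\int s\ee^{-sx}\dd\sigma(s)\Big|\,\dd x<\infty.
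\end{equation}
If $q_\sigma$ and $q_{\sigma+\tau}$ are step-type, then $(q_\sigma)_\tau=q_{\sigma+\tau}$. In particular $(q_\sigma)_{-\sigma}=q$.
\item One has $\int_x^\infty|q_\sigma(z,t)|\dd z=O(1/x)$ as $x\to+\infty$ if and only if $\sigma$ is Carleson.
\end{enumerate}
\end{theorem}

We add some comments.

1. A measure subject to \eqref{old} satisfies \eqref{c2} with $\Theta=1$, as well as \eqref{c3} and \eqref{c4}, and it is Carleson. Formulas \eqref{Fred}--\eqref{DTq} are those of \cite[Theorem 4.1]{R23}, so for such measures $q_\sigma$ is the function constructed there.

2. The question about Carleson measures has two readings, and both are answered. For the transformation to exist, the second condition in \eqref{old} can be dropped altogether. For the result to be step-type, it cannot be relaxed to the Carleson condition. Indeed, if a finite $\sigma$ has constant sign near $0$, then \eqref{c4} is equivalent to $\int|\dd\sigma|/s<\infty$ by Tonelli's theorem. Thus Lebesgue measure on $(0,1)$ never gives a step-type potential. For measures of variable sign \eqref{c4} is strictly weaker (Section \ref{ex2}).

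3. Condition \eqref{c2} admits $\sum c_n^2\delta_{\kappa_n}$ with $\sum\kappa_n<\infty$ and arbitrary $c_n$. So the solutions of \cite{HMM} can be put on any step-type background. It admits $\exp(s^{-\alpha})\dd s$ exactly when $\alpha<1$ (Section \ref{ex1}).

4. We do not claim uniqueness in Theorem \ref{Main}: scattering data need not determine a potential with an $x^{-2}$ tail \cite{ADM}.

5. The short-range assumption on the background cannot be relaxed to $q=O(x^{-2})$ (Section \ref{ex3}).

\section{Compact measures}\label{compact}

In this section and the next, $q$ is step-type and $\rho+\sigma\geq0$. Unless time is mentioned it is fixed, and $\rho,\sigma$ stand for $\rho_t,\sigma_t$. For a real function $h(s)$, bounded on bounded sets, put
\[
J^\sigma_x(h,f)=\|f\|^2+\int(h-\TT f)^2\dd\sigma,\qquad\Gamma^\sigma_x[h]=\inf_{f\in L^2(x,\infty)}J_x^\sigma(h,f).
\]
Then $w_\sigma(x)=\Gamma_x^\sigma[\bp(x)]$, and $\Gamma_x^\sigma[h]$ is nondecreasing in both $\sigma$ and $x$.

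\begin{lemma}\label{uc}
\textup{(a)} If $\omega$ is a finite real measure on $[0,\beta]$ and $\int\bp(z)\dd\omega=0$ for all $z$ in an open interval, then $\omega=0$.

\textup{(b)} If $0\leq\tau\leq\rho$ and $\int\dd\tau/s<\infty$, then $\TT:L^2(x,\infty)\to L^2(\dd\tau)$ has norm less than $1$.
\end{lemma}

\begin{proof}
(a) Applying $\partial_z^2-q$ repeatedly gives $\int s^{2j}\bp(z)\dd\omega=0$ for all $j\geq0$. So the measure $\bp(z)\omega$ vanishes for each $z$ in the interval. For no $s$ does $\psi(\cdot,\ii s)$ vanish on an interval, hence $\omega=0$.

(b) The operator is a contraction. It is Hilbert--Schmidt because $\int_x^\infty\psi(z,\ii s)^2\dd z\leq C/s$ on $(0,\beta]$. If its norm were $1$, some $f\neq0$ would satisfy $\|f\|^2=\int(\TT f)^2\dd\rho$. Then $f=\check v$ with $v=\TT f$. As $f$ vanishes on $(-\infty,x)$, part (a) gives $v=0$, a contradiction.
\end{proof}

For the rest of this section $\sigma$ is compact. Write $[u,v]=\int uv\,\dd\sigma$ and $(\TT^\sharp v)(z)=[\bp(z),v]$ for $z>x$. The operator in \eqref{Fred} is $\KK=\TT\TT^\sharp$. By Lemma \ref{uc}(b), the quadratic form $\|f\|^2+[\TT f,\TT f]$ of $I+\TT^\sharp\TT$ is coercive. Hence $\YY=(I+\KK)^{-1}$ exists in $L^2(|\dd\sigma|)$. It is symmetric with respect to $[\cdot,\cdot]$. The minimizer of $J^\sigma_x(h,\cdot)$ is $\TT^\sharp\YY h$, and
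\[
\Gamma^\sigma_x[h]=[h,\YY h].
\]
We write $\Gamma_x[g,h]=[g,\YY h]$, $y=\YY\bp$ and $w=w_\sigma=[y,\bp]$, where $\bp=\bp(x)$. Since $\KK'=-[\bp,\cdot]\bp$, we have
\begin{equation}\label{der}
\YY'=[y,\cdot]y,\qquad w'=w^2+2[y,\bp'].
\end{equation}
The Wronskian identity $(\alpha^2-s^2)K(\alpha,s)=W\{\psi(x,\ii\alpha),\psi(x,\ii s)\}$ gives
\begin{equation}\label{comm}
s^2\KK-\KK s^2=[\bp',\cdot]\bp-[\bp,\cdot]\bp',
\end{equation}
where $s^2$ is the multiplication operator.

The next statement is a case of the theorem of \cite{R23}. We give a direct proof.

\begin{proposition}\label{cpt}
The potential $q_\sigma=q+2w'$ is step-type with data $\{R,\dd\rho+\dd\sigma\}$, and \eqref{Fred}--\eqref{DTq} hold.
\end{proposition}

\begin{proof}
Formula \eqref{DTq} is \eqref{der}, and it shows that $w'$ decays exponentially at $+\infty$. Differentiating $(I+\KK)y=\bp$ twice, and using \eqref{comm}, we get
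\begin{align*}
(I+\KK)y''&=(q+s^2+w'+[y',\bp])\bp+w\bp',\\
(I+\KK)s^2y&=(s^2-[y,\bp'])\bp+w\bp'.
\end{align*}
Hence $y''=(q_\sigma+s^2)y$. Let $u=\psi(\cdot,k)$ and $b=-K(k/\ii,\cdot)$, so that $b'=u\bp$ and $(k^2+s^2)b=u\bp'-u'\bp$. The right-hand side of \eqref{DTpsi} is $\widetilde u=u+[y,b]$, and
\begin{align*}
\widetilde u''&=u''+[y'',b]+u[y',\bp]+w'u+wu',\\
[y'',b]&=(q_\sigma-k^2)[y,b]+u[y,\bp']-wu'.
\end{align*}
Thus $\widetilde u''=(q_\sigma-k^2)\widetilde u$. As $\ee^{-\ii kx}\widetilde u\to1$ at $+\infty$, this is the Jost solution $\psi_\sigma$. Taking $k=\ii s$ gives $\psi_\sigma(x,\ii s)=y(s)$.

Let $g\in L^2$ have compact support. Put $c(z)=\int_{-\infty}^zg(x)y(x)\dd x$ and $f=g-[c,\bp]$. By \eqref{DTpsi},
\[
\widehat f(k)=\int g(x)\psi_\sigma(x,k)\dd x=:(\mathbb Ug)(k),
\]
and in particular $c(+\infty)=\TT f$. Integrating
\[
[c,(I+\KK)c]'=2g[c,\bp]-[c,\bp]^2=g^2-f^2
\]
over $\RR$, we obtain $\|g\|^2=\|f\|^2+[\TT f,\TT f]=\|\mathbb Ug\|_{\rho+\sigma}^2$.

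So $\mathbb U$ is an isometry into the Hilbert space defined by $\|\cdot\|_{\rho+\sigma}$. On compactly supported functions of the domain it intertwines $\LL_{q_\sigma}$ with multiplication by $k^2$, which is self-adjoint and bounded below. Hence $\LL_{q_\sigma}$ is bounded below, and these functions form a core. Therefore $\mathbb U$ intertwines the resolvents and the spectral projections. This is \eqref{exp} with the data $\{R,\dd\rho+\dd\sigma\}$.
\end{proof}

Put $h_{2j}=s^{2j}\bp(x)$, $h_{2j+1}=s^{2j}\bp'(x)$ and $\gamma_{ij}=\Gamma_x[h_i,h_j]$. Then $w=\gamma_{00}$ and $q_\sigma=q+2w^2+4\gamma_{01}$. The following computation is in the spirit of P\"oppe \cite{P}.

\begin{proposition}\label{sys}
Each $\gamma_{ij}'$ is a polynomial in $q$ and finitely many $\gamma$'s, of degree at most one in $q$. If $q$ is regular on $J$, then each $\partial_t\gamma_{ij}$ is a polynomial in $q,q',q''$ and finitely many $\gamma$'s, and
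\begin{equation}\label{pkdv}
\partial_tw+w'''=6qw'+6(w')^2.
\end{equation}
The polynomials do not depend on $\sigma$.
\end{proposition}

\begin{proof}
The first claim follows from $h_{2j}'=h_{2j+1}$, $h_{2j+1}'=qh_{2j}+h_{2j+2}$ and
\[
\gamma_{ij}'=\gamma_{0i}\gamma_{0j}+\Gamma_x[h_i',h_j]+\Gamma_x[h_i,h_j'].
\]
In particular,
\begin{align*}
w'&=w^2+2\gamma_{01},&\gamma_{01}'&=w\gamma_{01}+\gamma_{11}+qw+\gamma_{02},\\
\gamma_{02}'&=w\gamma_{02}+\gamma_{12}+\gamma_{03},&\gamma_{11}'&=\gamma_{01}^2+2q\gamma_{01}+2\gamma_{12}.
\end{align*}
Since $\YY s^2-s^2\YY=\YY(s^2\KK-\KK s^2)\YY$, identity \eqref{comm} gives $\gamma_{03}-\gamma_{12}=w\gamma_{11}-\gamma_{01}^2$. Together these relations yield
\begin{equation}\label{w3}
w'''=6w^4+24w^2\gamma_{01}+20\gamma_{01}^2+8qw^2+8q\gamma_{01}+8w\gamma_{02}+8\gamma_{03}+2q'w.
\end{equation}

Now multiply $\bp$ by $\ee^{4s^3t}$ and replace $\sigma_t$ by $\sigma_0$. This leaves the $\gamma_{ij}$ unchanged. By \eqref{KdV}, the system
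\[
u''=(q+s^2)u,\qquad\partial_tu=(2q-4s^2)u'-q'u
\]
is compatible. Take the solution that equals $h_0$ at one time in $J$. For fixed $x$, the pair $(u,u')$ obeys a linear ODE in $t$ whose coefficients tend to those for $q=0$ as $x\to+\infty$. Hence $\ee^{sx}u\to\ee^{4s^3t}$, so $u=h_0$ throughout $J$. Thus
\begin{gather*}
\partial_th_0=2qh_1-4h_3-q'h_0,\\
\partial_tK=2q\,h_0\otimes h_0-4h_1\otimes h_1+4h_0\otimes h_2+4h_2\otimes h_0.
\end{gather*}
For the second formula, note that its right-hand side vanishes at $+\infty$ and has $x$-derivative $-\partial_t(h_0\otimes h_0)$. The claim on $\partial_t\gamma_{ij}$ follows, and
\[
\partial_tw=4q\gamma_{01}-8\gamma_{03}-2q'w-2qw^2+4\gamma_{01}^2-8w\gamma_{02}.
\]
Adding \eqref{w3} gives \eqref{pkdv}.
\end{proof}

\section{A priori estimates}\label{apriori}

\begin{lemma}[Adding spectrum]\label{up}
Assume \eqref{c2} and \eqref{c3}. If $h$ is a fixed finite linear combination of the $h_j$, then $\Gamma^{\sigma_+}_x[h]$ is locally bounded in $x$. Moreover, $w_{\sigma_+}(x)\to0$ as $x\to+\infty$.
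\end{lemma}

\begin{proof}
For some $n$ we have $|h(s)|\leq C(1+|s|)^n\ee^{-x\re s}$ in the right half-plane. By \eqref{bl} and \eqref{PW} there is $f\in L^2(x,\infty)$ with $\TT f=h(1-\Theta)^{n+1}$ and $\|f\|\leq C$. Then $|h-\TT f|\leq C|h\Theta|$, and the first claim follows from \eqref{c2} and \eqref{c3}.

For $h=\bp(x)$ and $x\geq x_0$ we take $n=0$ and get
\[
0\leq w_{\sigma_+}(x)\leq Cm(\Theta)+4\int\ee^{-2sx}\Theta^2\dd\sigma_+,
\]
with $C$ independent of $x$ and $\Theta$. The integral tends to zero as $x\to+\infty$. Deleting finitely many factors of $\Theta$ preserves \eqref{c2} and makes $m(\Theta)$ as small as we wish.
\end{proof}

\begin{lemma}[Removing spectrum]\label{low}
Let $\tau$ be compact and $0\leq\tau\leq\rho$.

\textup{(a)} If $x>x_0$ and $|h|\leq\bp(x)$, then $\Gamma_x^{-\tau}[h]\geq-16/(x-x_0)$.

\textup{(b)} For every $a$ there is $C$, independent of $\tau$ and $h$, such that $\Gamma_x^{-\tau}[h]\geq-C\sup_{(0,\beta]}h^2$ for all $x\geq a$.
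\end{lemma}

\begin{proof}
Assume $\tau\neq0$, and let $\KK_\tau=\TT\TT^*$ act in $L^2(\dd\tau)$. By Lemma \ref{uc}(b),
\begin{equation}\label{neu}
-\Gamma_x^{-\tau}[h]=\sum_{n\geq0}\langle h,\KK_\tau^nh\rangle=\sup_v\big\{2\langle h,v\rangle-\langle v,(I-\KK_\tau)v\rangle\big\}.
\end{equation}

(a) For $x\geq x_0$ the kernel of $\KK_\tau$ is positive. So it suffices to bound $\Omega=-w_{-\tau}>0$, and we have $y=\sum\KK_\tau^n\bp>0$. Let $u=\psi(\cdot,0)$. Then
\[
u\bp'-u'\bp=-s^2\int_x^\infty u\bp\leq0.
\]
By \eqref{der},
\[
\Omega'=-\Omega^2+2\int y\bp'\dd\tau\leq-\Omega^2+2\frac{u'}u\Omega.
\]
This says that $(u^2/\Omega)'\geq u^2$. Therefore $\Omega(x)\leq u(x)^2/\int_{x_0}^xu^2\leq16/(x-x_0)$.

(b) By monotonicity we may assume that $x=a$ and that $\tau$ is the restriction of $\rho$ to a compact interval. Then $\langle v,(I-\KK_\tau)v\rangle=\int_{-\infty}^a\check v^2$ by \eqref{iso}. In view of \eqref{neu}, it suffices to prove that
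\begin{equation}\label{obs}
\int|v|\dd\rho\leq C\|\check v\|_{L^2(-\infty,a)}
\end{equation}
for all $v\in L^2(\dd\rho)$ vanishing near $0$.

For $a=x_0+1$ this follows from \eqref{x0}, \eqref{neu} and part (a) with $h=\bp(a)\operatorname{sgn}v$. It then holds for larger $a$ too. Suppose that it fails for some $a<x_0+1$. Then there are $v_n$ with $\int|v_n|\dd\rho=1$ and $\check v_n\to0$ in $L^2(-\infty,a)$. Along a subsequence, $v_n\rho$ converges weak* to a measure $\omega$ on $[0,\beta]$, and $\check v_n(z)\to\int\bp(z)\dd\omega$ pointwise and locally boundedly. Lemma \ref{uc}(a) gives $\omega=0$. Hence $\check v_n\to0$ in $L^2(-\infty,x_0+1)$, which contradicts \eqref{obs} at $x_0+1$.
\end{proof}

If $q$ is regular on $J$, the local bounds in Lemmas \ref{up} and \ref{low} are uniform for $t$ in compact subsets of $J$. Indeed, $\beta$, $x_0$ and the constants of Section \ref{review} can be chosen uniformly, and $\psi(z,t;\ii s)$ is jointly continuous for $s\geq0$. In the last argument one lets $v_n$ belong to a time $t_n$ and passes to a subsequence along which $t_n$ converges.

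The next estimate rests on a relative form of the trace formula of Deift--Trubowitz \cite{DT}.

\begin{proposition}[Total variation]\label{tv}
There is $C$, depending only on $q$, such that for every compact $\sigma\geq-\rho$ and every $X>x_0$
\[
\int_X^\infty|q_\sigma-q|\leq CM,\qquad M:=\sup_{z\geq X}w_{\sigma_+}(z)+\frac{256}{X-x_0}.
\]
\end{proposition}

\begin{proof}
Let $z\geq x\geq X$ and $B(x,z)=\Gamma_x[\bp(x),\bp(z)]=[y(x),\bp(z)]$. The quadratic form $P=\Gamma_x^{\sigma_+}-\Gamma_x^{-\sigma_-}$ dominates $|\Gamma_x^\sigma|$. We have $\Gamma_x^{\sigma_+}[\bp(z)]\leq w_{\sigma_+}(z)$ and $0<\bp(z)\leq4\bp(x)$, so $P[\bp(z)]\leq M$ by Lemma \ref{low}(a). Also, $\partial_x\Gamma^\sigma_x[\bp(z)]=B(x,z)^2$ by \eqref{der}. Consequently
\begin{equation}\label{B}
|B(x,z)|\leq M,\qquad\int_X^zB(x,z)^2\dd x=\Gamma^\sigma_z[\bp(z)]-\Gamma^\sigma_X[\bp(z)]\leq2M.
\end{equation}

Fix $x$, and write $\phi=B(x,\cdot)$ and $N\phi(z)=\int_z^\infty N(z,z')\phi(z')\dd z'$. By \eqref{N},
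\[
[sy(x),\bp(z)]=N\phi(z)-\partial_z\phi(z).
\]
Since $\bp(x)=y+\KK y$ and $\phi(x)=w$, this gives
\[
[sy,\bp(x)]=[sy,y]+\int_x^\infty\phi\,(N\phi-\partial_z\phi)=[sy,y]+\int_x^\infty\phi N\phi+\frac{w^2}2.
\]
On the other hand, $w'=w^2+2N\phi(x)-2[sy,\bp(x)]$ by \eqref{der} and \eqref{N}. We arrive at the trace formula
\begin{equation}\label{trace}
w'=-2\int s\,\psi_\sigma(x,\ii s)^2\dd\sigma+\mathcal E(x),\qquad\mathcal E(x)=2N\phi(x)-2\int_x^\infty\phi N\phi.
\end{equation}
We integrate $|\mathcal E|$, using \eqref{B} and, in the second term, the Cauchy--Schwarz inequality in $x$:
\[
\int_X^\infty|\mathcal E|\leq6M\iint_{X<z<z'}|N(z,z')|\,\dd z\,\dd z'\leq CM.
\]

Put $I_\pm=2\int s\int_X^\infty\psi_\sigma(x,\ii s)^2\dd x\,\dd\sigma_\pm(s)$. Since $|w(X)|\leq M$ and $w(+\infty)=0$, formula \eqref{trace} gives
\[
|I_+-I_-|\leq CM,\qquad\int_X^\infty|w'|\leq I_++I_-+CM.
\]
It remains to bound $I_-$. For every $\alpha>0$,
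\[
\int_x^\infty\psi_\sigma(z,\ii\alpha)^2\dd z=K(\alpha,\alpha)-\Gamma_x^\sigma[K(\alpha,\cdot)].
\]
Indeed, both sides vanish at $+\infty$, and by \eqref{der} and \eqref{DTpsi} they have the same derivative. The right-hand side is nonincreasing in $\sigma$. So $I_-$ can only grow when $\sigma$ is replaced by $-\sigma_-$. For that measure $I_+=0$, and hence $I_-\leq CM$.
\end{proof}

\section{Norming measures of summable potentials}\label{necessity}

\begin{lemma}\label{abs}
If $\mu\geq0$ and $\int_0^1\ee^{-\varepsilon/s}\dd\mu<\infty$ for all $\varepsilon>0$, then $\int_0^1\Theta^2\dd\mu<\infty$ for some Blaschke product $\Theta$.
\end{lemma}

\begin{proof}
Choose $s_j\downarrow0$ with $\int_{(0,s_j]}\exp(-2^{-j}/s)\dd\mu\leq2^{-j}$. For each $j$, give $\Theta$ finitely many zeros in $(0,s_{j+1})$ with sum $2^{-j}$. Since $0\leq\frac{s-\kappa}{s+\kappa}\leq\ee^{-2\kappa/s}$ for $s\geq\kappa$, we have $\Theta^2\leq\exp(-2^{-j}/s)$ on $(s_{j+1},s_j]$. Now sum over $j$.
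\end{proof}

\begin{proposition}\label{nec}
Let $p$ be a summable potential with norming measure $\nu$.

\textup{(a)} We have $\int_1^\infty s^{-4}\dd\nu<\infty$, and $\int_0^1\Theta^2\dd\nu<\infty$ for some Blaschke product $\Theta$.

\textup{(b)} If $\int_x^\infty|p|=O(1/x)$, then $\nu$ is Carleson.
\end{proposition}

\begin{proof}
Here $\psi$ is the Jost solution of $p$.

(a) The first claim follows from \eqref{jost}, \eqref{exp} and $\int\dd\mu_0/(1+\lambda^2)<\infty$.

Given $\eta>0$, take $X$ with $\int_X^\infty|p|\leq2\eta$. Let $-(\kappa_n^l)^2$, with $\kappa_1^l>\kappa_2^l>\dots$, be the eigenvalues of the potential $p\chi_{(X,l)}$. Let $\Theta_l$ be the Blaschke product with these zeros, and let $Z_l$ be the reciprocal of the transmission coefficient. The Lieb--Thirring inequality $\sum\kappa_n\leq\frac12\int|p\chi_{(X,l)}|$ of \cite{HLT} gives $m(\Theta_l)\leq\eta$. The function $\Theta_l(-\ii k)/Z_l(k)$ is analytic and bounded in the upper half-plane, with modulus at most $1$ on $\RR$. Hence
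\begin{equation}\label{Z}
|Z_l(k)|\geq|\Theta_l(-\ii k)|,\qquad\lim_{l\to\infty}Z_l(k)=Z(k):=\ee^{-\ii kX}\frac{\ii k\psi(X,k)+\psi'(X,k)}{2\ii k}.
\end{equation}

Pad the sequences $(\kappa_n^l)_n$ with zeros, and pass to a subsequence along which $\kappa_n^l\to\kappa_n$ for each $n$. The nonzero $\kappa_n$ define a product $\Theta^{(\eta)}$ with $m(\Theta^{(\eta)})\leq\eta$. Fix $s>0$. For $n>2\eta/s$ we have $\kappa_n^l\leq s/2$, and $\frac{s-\kappa}{s+\kappa}\geq\ee^{-3\kappa/s}$ for $\kappa\leq s/2$. The finitely many other factors converge. Thus
\[
|Z(\ii s)|\geq\ee^{-3\eta/s}|\Theta^{(\eta)}(s)|.
\]

For a small fixed $\delta$ and $s\leq1$, the derivative $\psi'(X,\ii s)$ is a combination of $\psi(X,\ii s)$ and $\psi(X+\delta,\ii s)$ with bounded coefficients. So \eqref{exp} gives $\int_0^1s^2Z(\ii s)^2\dd\nu<\infty$. Let $\Theta_*$ be the product of the $\Theta^{(\eta)}$ over $\eta=2^{-j}$, $j\geq1$. Then $\int_0^1\ee^{-\varepsilon/s}\Theta_*^2\dd\nu<\infty$ for every $\varepsilon>0$. Apply Lemma \ref{abs} to $\Theta_*^2\nu$.

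(b) Let $\int_x^\infty|p|\leq c/x$ for large $x$. For small $r$ put $X=6c/r$. By \eqref{jost}, $\psi(x,\ii s)\geq\frac12\ee^{-12c}$ for $X\leq x\leq2X$ and $r/2\leq s\leq r$. Applying \eqref{exp} to $f=\chi_{(X,2X)}$ gives $X^2\nu([r/2,r])\leq4\ee^{24c}X$. So $\nu([r/2,r])=O(r)$, and we sum over dyadic intervals.
\end{proof}

\section{Proof of the main theorem}\label{proofs}

\subsection{Proof of Theorem \ref{Main}}

If a summable solution exists, then $\nu=\rho+\sigma$ is nonnegative and $|\sigma|\leq\nu+\rho$. Proposition \ref{nec}(a) at $t=0$ gives \eqref{c2}. At times slightly larger than $t$ it gives \eqref{c3}.

Conversely, assume \eqref{c1}--\eqref{c3}. Except in Step 4, time is fixed and suppressed.

\emph{Step 1: approximation.} Let $\sigma^{n,m}=\sigma_+|_{[1/n,n]}-\sigma_-|_{[1/m,m]}$, and let $h$ be a finite linear combination of the $h_j$. By monotonicity and Lemmas \ref{up} and \ref{low}(b), $\Gamma_x^{\sigma^{n,m}}[h]$ is bounded uniformly in $n,m$ and locally uniformly in $x$. We claim that
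\begin{equation}\label{lim}
\lim_{m\to\infty}\lim_{n\to\infty}\Gamma_x^{\sigma^{n,m}}[h]=\Gamma_x^\sigma[h].
\end{equation}
For fixed $m$, the minimizers $f_n$ are bounded in $L^2$ by Lemma \ref{uc}(b). Along a subsequence $f_n\to f$ weakly, so $\TT f_n\to\TT f$ pointwise and locally boundedly on $(0,\infty)$. Fatou's lemma gives $J_x^{\sigma^{\infty,m}}(h,f)\leq\lim_n\Gamma_x^{\sigma^{n,m}}[h]$. By monotonicity the inner limit therefore equals $\Gamma_x^{\sigma^{\infty,m}}[h]$. As $m\to\infty$, the value $J_x^{\sigma^{\infty,m}}(h,f)$ decreases to $J_x^\sigma(h,f)$ for each $f$. Interchanging the two infima proves \eqref{lim}.

By polarization, the functions $\gamma_{ij}$ built from $\sigma^{n,m}$ are locally uniformly bounded and have iterated limits. By Proposition \ref{sys} their derivatives are locally bounded by $C(1+|q|)$. So both limits are locally uniform, and the limit functions obey the same differential system in $x$. In particular $w_\sigma\in C^1$ and $q_\sigma-q=2w_\sigma^2+4\gamma_{01}$. This difference is always continuous, and it is in $C^{n+1}$ if $q\in C^n$. By induction, $q$ and $q_\sigma$ have the same smoothness.

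Choose $n_j\geq j$ so large that, with $\sigma^j=\sigma^{n_j,j}$ and $q_j=q_{\sigma^j}$, we have $w_{\sigma^j}\to w_\sigma$ and $q_j-q_\sigma\to0$ locally uniformly.

\emph{Step 2: the scattering data.} By Proposition \ref{tv},
\begin{equation}\label{tail}
\int_X^\infty|q_j-q|\leq C\Big(\sup_{z\geq X}w_{\sigma_+}(z)+\frac1{X-x_0}\Big).
\end{equation}
The same bound then holds for $q_\sigma$, and its right-hand side tends to zero by Lemma \ref{up}. Hence $q_j\to q_\sigma$ in every $L^1(a,\infty)$. By \eqref{c3} and Lemma \ref{lp}, $q_\sigma$ is limit point at $-\infty$, so it is summable.

The Jost solutions $\psi_j$ of $q_j$ converge to $\psi_\sigma$ locally uniformly in $k\neq0$. Weyl functions are continuous under $L^1_{\rm loc}$ convergence to a limit point potential. So the measures $\mu_x^j$ of $q_j$ converge vaguely to the measure $\mu_x$ of $q_\sigma$. On each compact subset of $(0,\infty)$ we have $\sigma^j=\sigma$ for large $j$. By Proposition \ref{cpt}, passing to the limit in the second identity of \eqref{exp} shows that $q_\sigma$ has the data $\{R,\dd\rho+\dd\sigma\}$. Since $t$ was arbitrary, $q_\sigma$ is a summable solution.

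\emph{Step 3: zero energy.} Let $f_j$ minimize $J_x^{\sigma^j}(\bp(x),\cdot)$, so that $\psi_j(x,\cdot)=\psi(x,\cdot)-\widehat f_j$. Take any $f$ with $J_x^\sigma(\bp(x),f)<\infty$. By the Parseval identity,
\[
\|\widehat f-\widehat f_j\|^2_{\rho+\sigma^j}=J_x^{\sigma^j}(\bp(x),f)-w_{\sigma^j}(x)\longrightarrow J_x^\sigma(\bp(x),f)-w_\sigma(x).
\]
For $\Delta=(-\delta,\delta)$ we have
\[
\mu_x^j(\Delta)^{1/2}\leq\|\psi(x,\cdot)-\widehat f\|_{\rho+\sigma_+,\Delta}+\|\widehat f-\widehat f_j\|_{\rho+\sigma^j}.
\]
Let $j\to\infty$ and then $\delta\to0$. The first term is finite and tends to zero, so $\mu_x(\{0\})\leq J_x^\sigma(\bp(x),f)-w_\sigma(x)$. The infimum over $f$ gives $\mu_x(\{0\})=0$ for every $x$. This completes the proof of (1).

\emph{Step 4: the KdV equation.} If $q$ is regular on $J$, the bounds of Step 1 are uniform on compact subsets of $\RR\times J$. By Proposition \ref{sys}, the $\gamma_{ij}$ are then equicontinuous in $(x,t)$. Their iterated limits satisfy the same polynomial systems in $x$ and $t$, and hence \eqref{pkdv}. These systems also show that $q_\sigma$ has three continuous derivatives in $x$ and one in $t$. Finally, by \eqref{KdV} for $q$,
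\[
\partial_tq_\sigma-6q_\sigma q_\sigma'+q_\sigma'''=2\big(\partial_tw_\sigma+w_\sigma'''-6qw_\sigma'-6(w_\sigma')^2\big)'=0.
\]
This proves (2).

\emph{Step 5: the Fredholm equation.} Under the assumptions of (3), Lemma \ref{uc}(b) applies to $\tau=\sigma_-$. As $w_{\sigma^j}(x)$ is bounded in $j$, so are $\|f_j\|$ and $\int\psi_j(x,\ii s)^2|\dd\sigma^j|$. The functions $\psi_j(x,\ii s)\,\dd\sigma^j/\dd\sigma$ converge pointwise to $y$, hence weakly in $L^2(|\dd\sigma|)$. The functions $\bp(x)$, $\bp'(x)$ and $K(k/\ii,\cdot)$ lie in this space; for real $k$ use the Wronskian form of $K$. So \eqref{Fred}--\eqref{DTq} pass to the limit.

If $\sigma$ is Carleson, then $\TT:L^2(x,\infty)\to L^2(|\dd\sigma|)$ is bounded, by \eqref{PW} and Carleson's embedding theorem. If $v+\KK v=0$, then $f=\TT^\sharp v$ satisfies $\|f\|^2+[\TT f,\TT f]=0$. Lemma \ref{uc}(b) gives $f=0$, and so $v=0$. \qed

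\subsection{Proof of Theorem \ref{Decay}}

(1) If $\sigma$ is finite with bounded support, then $\int|\dd\sigma_t-\dd\sigma|/s<\infty$. So the stated conditions hold for $\sigma$ if and only if they hold for $\sigma_t$, and we may suppress $t$. For such measures \eqref{c4} means that $F_\sigma\in\mathcal F$.

If $q_\sigma$ is step-type, then $\rho+\sigma$ is finite with bounded support, and hence so is $\sigma$. Subtracting the formulas \eqref{F} for $q_\sigma$ and $q$ gives $F_\sigma\in\mathcal F$.

Conversely, assume the conditions and put $\widetilde F=F+F_\sigma\in\mathcal F$. In \eqref{w} change the variable to $g=A(x,\cdot)-(I+\mathbb A^*)f$. Then $\bp(x)-\TT f=\ee^{-sx}+\int_x^\infty g(z)\ee^{-sz}\dd z$, and
\begin{align*}
\|f\|^2&=A(x,x)+F(2x)+2\langle F(x+\cdot),g\rangle+\langle(I+\mathbb F)g,g\rangle,\\
\int(\bp(x)-\TT f)^2\dd\sigma&=F_\sigma(2x)+2\langle F_\sigma(x+\cdot),g\rangle+\langle\mathbb F_\sigma g,g\rangle.
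\end{align*}
The first identity follows from \eqref{Mar}. The second holds for $g\in L^1\cap L^2$ by Fubini's theorem. The operator $\mathbb F_\sigma$ is bounded, and the Laplace transform is bounded from $L^2(x,\infty)$ into $L^2(\dd\sigma_-)$ because $\sigma_-\leq\rho$. So it is also bounded into $L^2(\dd\sigma_+)$, and the second identity extends to all $g$.

For large $x$, the sum of the two expressions is minimized by the solution $g=\widetilde A(x,\cdot)$ of the first equation in \eqref{Mar} with $\widetilde F$ in place of $F$. The minimum is $w_\sigma=A(x,x)-\widetilde A(x,x)$. Hence $q_\sigma=-2\frac{\dd}{\dd x}\widetilde A(x,x)$ for large $x$, and $q_\sigma\in L^1_1(+\infty)$. The operator $\LL_{q_\sigma}$ is bounded below because $\rho+\sigma$ has bounded support.

If $q_\sigma$ and $q_{\sigma+\tau}$ are step-type, then $\tau$ satisfies the conditions just established. So $(q_\sigma)_\tau$ is step-type. It has the same data as $q_{\sigma+\tau}$ and therefore equals it.

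(2) If $\sigma$ is Carleson, the choice $f=0$ gives $w_{\sigma_+}(x)\leq4\int\ee^{-2sx}\dd\sigma_+=O(1/x)$. Now use \eqref{tail} and $Q(x)=O(1/x)$. Conversely, Proposition \ref{nec}(b) shows that $\rho+\sigma$ and $\rho$ are Carleson, and hence so is $\sigma$. \qed

\section{Examples}\label{examples}

\subsection{Infinite measures}\label{ex1}

Let $\dd\sigma=\exp(s^{-\alpha})\dd s$ on $(0,1)$. For $\alpha<1$, condition \eqref{c2} holds by Lemma \ref{abs}. For $\alpha\geq1$ it fails. Indeed, the elementary bound
\[
-\int_r^{2r}\log\Big|\frac{s-\kappa}{s+\kappa}\Big|\,\dd s\leq C\min(\kappa,r)
\]
shows that $\int_r^{2r}\log|\Theta|\,\dd s\to0$ as $r\to0$ for every Blaschke product. By Jensen's inequality,
\[
\int_r^{2r}\Theta^2\ee^{1/s}\dd s\geq r\exp\frac{\log2-o(1)}r\longrightarrow\infty.
\]

\subsection{Cancellation within the step-type class}\label{ex2}

We work at $t=0$. Let $q=0$ for $x>0$. For $x<0$, use the Gelfand--Levitan theorem \cite{GL} to take the potential whose Dirichlet spectral measure is the free one plus $\chi_{(-1,1)}(\xi)\sqrt{|\xi|}\,\dd\xi$. Then $q$ is step-type, and at $x=0$
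\[
m_+(\lambda)+m_-(\lambda)=2\ii\sqrt\lambda+\int_{-1}^1\frac{\sqrt{|\xi|}}{\xi-\lambda}\,\dd\xi.
\]
The Cauchy integral is H\"older continuous of order $1/2$ near $\lambda=0$ in the closed upper half-plane, and it vanishes at $0$. So at $\lambda=-s^2+\ii0$ the sum is $O(s)$ and has imaginary part $\pi s$. Therefore $\dd\rho\geq\frac{2s}\pi\im G\,\dd s\geq c\,\dd s$ on some interval $(0,\delta)$.

Put $\dd\sigma=c\sin(1/s)\dd s$ on $(0,\delta)$. Then $\rho+\sigma\geq0$ and $\int|\dd\sigma|/s=\infty$. Rotating the ray of integration to $\arg s=-\pi/4$ shows that $\int_0^\infty s\ee^{-sx+\ii/s}\dd s$ decays faster than any power of $x$. So \eqref{c4} holds, and $q_\sigma$ is step-type although \eqref{old} fails.

\subsection{A background with an inverse square tail}\label{ex3}

Let $q=x^2$ for $x<1$ and $q=-x^{-2}$ for $x\geq1$. This potential is summable and bounded below. By Kneser's theorem it has infinitely many eigenvalues $-\kappa_n^2\to0$. Let $\{R,\dd\rho\}$ be its data. By Proposition \ref{nec}, $\sigma=-\rho$ satisfies \eqref{c1}--\eqref{c3}. We show that nevertheless \emph{no summable potential has the data $\{R,0\}$.}

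Let $u$ be the Weyl solution at $-\infty$, chosen real and entire in $k^2$, and let $D(k)=W\{u,\psi\}$. Then $R=-\overline D/D$ on the real line, and $D(\ii\kappa_n)=0$. For $x\geq1$, $\psi$ is a constant multiple of $\sqrt{kx}\,H^{(1)}_{\ii\sqrt3/2}(kx)$, so $D$ is bounded near $k=0$.

Suppose that a summable $p$ has the data $\{R,0\}$. Then $\LL_p\geq0$. From now on $\varphi$, $m_+$, $G$ and $Z$ refer to $p$, with $x=X=0$. By \eqref{Z},
\[
\varphi=-G\,(\ii k+m_+)/Z.
\]
This function is analytic in the upper half-plane. It is locally bounded up to $\RR\setminus\{0\}$, because $|G|\leq1/|\im m_+|$. Since $|R|=1$, we have $\varphi=R\overline\varphi$ a.e.\ on $\RR$. So $H=\varphi D/(\ii k)$ has real boundary values, and it extends by reflection to $\mathbb C\setminus\{0\}$.

Dirichlet conditions at $0$ and $l$ turn the operator with potential $p\chi_{(0,l)}$ into a nonnegative one. So that operator has at most two negative eigenvalues, and \eqref{Z} gives $|Z(k)|\geq|\Theta(-\ii k)|$ for a product $\Theta$ with at most two factors. Thus $|Z|\geq1/2$ near $0$. The Herglotz representations give $|G|+|m_+|\leq C(\im k)^{-2}$ there. Hence $|H|\leq C|\im k|^{-5}$ near $0$.

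Averaging the subharmonic function $|H|^{1/10}$ over the disc of radius $|k|/2$ about $k$ gives $|H|\leq C|k|^{-5}$. So $H$ is meromorphic at $0$. But it vanishes at the points $\ii\kappa_n\to0$ and is not identically zero, a contradiction.

\section{Appendix}

The following lemma adapts the uniqueness argument of Levitan--Meiman \cite{LM}.

\begin{lemma}\label{lp}
Let step-type potentials $q_j$ converge to $p$ in every $L^1(a,\infty)$. Suppose that their norming measures are dominated by a measure $\nu$ with $\int_1^\infty\ee^{\delta s^3}\dd\nu<\infty$ for some $\delta>0$. Then $p$ is limit point at $-\infty$.
\end{lemma}

\begin{proof}
Let $f$ be real and continuous with compact support. For $\theta\geq0$ solve
\[
U(x,\theta)=\frac{f(x+\theta)+f(x-\theta)}2-\frac12\int_0^\theta\int_{|z-x|<\theta-r}p(z)U(z,r)\,\dd z\,\dd r
\]
by successive approximations. The solution is continuous, its support in $x$ spreads with speed at most one, and it depends continuously on $p\in L^1_{\rm loc}$. It satisfies $\partial_\theta^2U=U''-pU$ in the sense of distributions, with Cauchy data $(f,0)$. Hence $\int Uu\,\dd x=\cos(\theta\sqrt\lambda)\int fu\,\dd x$ for every solution of $-u''+pu=\lambda u$. By the eigenfunction expansion, $U(\cdot,\theta)=\cos(\theta\sqrt{\LL})f$ for every self-adjoint realization $\LL$ of $-\partial_x^2+p$.

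Let $U_j$ correspond to $q_j$. By \eqref{jost} and \eqref{exp},
\[
\|U_j(\cdot,\theta)\|^2\leq\|f\|^2\cosh^2\theta+C\int_1^\infty\ee^{2s(\theta+C)}\dd\nu(s)\leq C\ee^{C\theta^{3/2}},
\]
uniformly in $j$. The same bound follows for $U$. If $\mu$ is the spectral measure of $f$ for $\LL$, this bound justifies Fubini's theorem in
\[
\int\ee^{-r\lambda}\dd\mu(\lambda)=\frac1{\sqrt{\pi r}}\int_0^\infty\ee^{-\theta^2/4r}\langle U(\cdot,\theta),f\rangle\,\dd\theta,\qquad r>0.
\]
The right-hand side does not depend on $\LL$, so neither does $\mu$. Since such $f$ are dense, there is only one self-adjoint realization.
\end{proof}

\end{document}
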